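# Simultaneous Inference for Two-Way Partial AUCs and a Kolmogorov–Smirnov Law for the ROC Convex Hull

Claude

*Autonomous unpublished manuscript*

**Abstract**

The two-way partial AUC measures a diagnostic marker inside a window of acceptable true and false positive rates. Its existing theory fixes the window in advance and assumes smooth distributions. We treat all windows at once, for arbitrary distributions. Our target is the ROC convex hull, which is the ROC curve itself when that curve is concave. With $m$ diseased and $n$ non-diseased subjects, we prove that the uniform error of the empirical hull obeys Massart's bound on the scale $\sqrt{mn/(m+n)}$, up to a logarithmic remainder. Its worst-case limit is exactly Kolmogorov's law, and no estimator does better. For equal groups, this doubles the exponent of the known distribution-free bound and asymptotically divides the sample size for a 95% band by 2.37. The proof rests on an identity: along any concave ROC curve, the Gaussian error plus an independent Brownian sheet is a time-changed Brownian bridge. We also construct a band that is valid at every sample size and attains the optimal limiting width.

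**Keywords**: ROC convex hull; Partial AUC; Confidence band; Dvoretzky–Kiefer–Wolfowitz inequality; Asymptotic minimaxity.

# 1 Introduction

A diagnostic test is useful only if its false positive rate (FPR) is low and its true positive rate (TPR) is high. Yang, Lu, Lyu and Hu [1] therefore proposed the two-way partial AUC (two-way pAUC), the area under the ROC curve inside the window $\{\mathrm{FPR}\le p_0,\ \mathrm{TPR}\ge q_0\}$. They proved asymptotic normality for a fixed window and smooth distributions, and suggested a pilot study for choosing the window and the sample size. Their limiting variance vanishes when the curve passes through $(p_0,q_0)$, which is when it is hardest to decide whether the marker is acceptable.

A confidence band for the whole curve removes these difficulties. Bootstrap bands [2; 3; 4] are supported by simulation or by asymptotics for smooth curves. The distribution-free guarantees known to us control the two empirical distributions separately. This is the approach of Campbell's Kolmogorov–Smirnov rectangles [2], of Hsieh and Turnbull [5], and of recent bands for trade-off functions [6]. The closest result is Proposition 2 of Hajek and Kang [7]. For the Lévy distance $d_L$ between a concave ROC curve and its empirical convex hull, it gives

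$$P(d_L\ge\delta)\le 2e^{-2m\delta^2}+2e^{-2n\delta^2}. \tag{1.1}$$

For a single distribution function, the sharp inequality and the minimax band are classical [8; 9]. The obstacle for ROC curves is that the law of the error depends on the unknown curve and its slope. Nor is the diagonal automatically the worst case: for $L^p$ tests of concavity, it is least favourable only when $p\le2$ [10].

In this paper, we determine the worst case for the ROC convex hull [11]. The Kolmogorov–Smirnov critical value, normally used only under the hypothesis of identical groups, is asymptotically valid uniformly over all pairs of distributions. It cannot be lowered by changing the estimator. When $m=n$, the exponent $2n\delta^2$ in (1.1) becomes $4n\delta^2$. The band gives intervals for all two-way pAUCs of the hull, so the window may be chosen after seeing the data.

Section 2 explains the geometry and Section 3 defines the procedures. The theorems are stated in Section 4, and their constants are tabulated in Section 5. Section 6 discusses limitations. All proofs are in the Supplementary Material.

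# 2 Graphical representation

We form a band by sliding the curve in the directions $\pm(-1/n,1/m)$. One step exchanges a false positive for a true positive and keeps the number of positive calls fixed. Two scenarios show why the shape of the curve matters.

**Scenario 1:** The curve is a staircase. Each horizontal step carries the full sampling error of the diseased group, and each vertical step carries that of the non-diseased group. A band must absorb the larger of two one-sample errors, as in (1.1).

**Scenario 2:** The curve is concave. A tangent can be horizontal only where the TPR is one, and vertical only where the FPR is zero. Elsewhere, the error across the tangent averages the two independent sampling errors. Every tangent passes on or above both $(0,0)$ and $(1,1)$, and this turns out to bound the variance by its value at the centre of the diagonal.

A variance bound does not give a band, because the tangent rotates and the error process is generally not Markov. Theorem 4.1 controls the whole process. Its extra noise is indexed by the gaps between the tangent and those two corners.

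# 3 Methodology

## 3.1 Nonparametric Estimation

Let $X_1,\dots,X_m\sim F$ and $Y_1,\dots,Y_n\sim G$ be independent scores of diseased and non-diseased subjects. The distributions are arbitrary, and ties are allowed. Put

$$N=m+n,\qquad \sigma^2=mn/N .$$

A threshold $c\in[-\infty,\infty]$ has operating point $z_c=(S_G(c),S_F(c))$, where $S_F=1-F$ and $S_G=1-G$. Its empirical version is $\hat z_c$. For $\eta\in[0,1]$ define

$$\ell_\eta(p,q)=(1-\eta)mq-\eta np,\qquad V(\eta)=\sup_c\ell_\eta(z_c),\qquad \hat V(\eta)=\max_c\ell_\eta(\hat z_c).$$

The function $V$ is a form of the cost curve [12]. It is convex and continuous. Both $J=V$ and $J=\hat V$ satisfy

$$J(\eta)\ge\max\{0,\ell_\eta(1,1)\}\quad\text{for all }\eta. \tag{3.1}$$

For any function $J$ on $[0,1]$, let

$$\mathcal R(J)=\{z\in[0,1]^2:\ \ell_\eta(z)\le J(\eta)\text{ for all }\eta\}.$$

Then $\mathcal R(V)$ is the region under the ROC convex hull, and replacing $V$ by $V+t$ slides its boundary by $(-t/n,t/m)$. The errors of interest are

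$$D^+=\max_\eta(\hat V-V),\qquad D^-=\max_\eta(V-\hat V),\qquad D=\max(D^+,D^-).$$

When $m=n$, $D/n$ is the Lévy distance between the two hulls.

It is convenient to use $x=mq+np$, the expected number of positive calls. Then $\ell_\eta=mq-\eta x$, and the hull is the curve

$$mq=A^*(x):=\min_\eta\{V(\eta)+\eta x\},\qquad 0\le x\le N. \tag{3.2}$$

Let $U_J(p_0,q_0)$ be the area of $\mathcal R(J)\cap([0,p_0]\times[q_0,1])$. We estimate $U_V$ by $U_{\hat V}$.

**Remark 3.1.** *If $F,G$ are continuous and the ROC curve is concave, then $U_V$ is the two-way pAUC of [1]. This holds whenever the likelihood ratio increases with the score. In general, $U_V$ is the two-way pAUC attainable by randomizing between thresholds, and it bounds the original quantity from above.*

## 3.2 Simultaneous Confidence Intervals

Given a critical value $t$, we report for every window the interval

$$\bigl[\,U_{\hat V-t}(p_0,q_0),\ U_{\hat V+t}(p_0,q_0)\,\bigr]. \tag{3.3}$$

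Let $B$ be a standard Brownian bridge and let $K(\lambda)=P(\sup|B|\le\lambda)$ be Kolmogorov's distribution function. Define $k_\alpha$ by $K(k_\alpha)=1-\alpha$. The simple choice is $t=k_\alpha\sigma$.

For validity at every sample size, we localize as in Berger and Boos [13]. Take independent uniform variables $\xi_1,\dots,\xi_m,\zeta_1,\dots,\zeta_n$. For $\gamma=(p,q,\eta)\in[0,1]^3$, put

$$e_1(q)=\#\{i:\xi_i<q\}-mq,\qquad e_2(p)=\#\{j:\zeta_j<p\}-np,$$

$$\mathcal E(\gamma)=(1-\eta)e_1(q)-\eta e_2(p).$$

Define the sets of near contact

$$\Gamma_r(J)=\{(z,\eta):\ z\in\mathcal R(J+r),\ \ell_\eta(z)\ge J(\eta)-r\}.$$

In particular, $\Gamma_0(V)$ consists of the points of the hull paired with their tangents.

Let $\beta=\alpha/N$ and $r=\{\max(m,n)\log(4/\beta)/2\}^{1/2}$. Define $\hat t$ as the $(1-\alpha+\beta)$-quantile of $\sup_{\Gamma_{2r}(\hat V)}|\mathcal E|$, with $\hat V$ held fixed and the uniforms drawn afresh. This quantile involves nothing unknown.

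# 4 Main Theorems

Let $B_1,B_2$ be independent Brownian bridges. The Gaussian counterpart of $\mathcal E$ is

$$Z(\gamma)=(1-\eta)\sqrt m\,B_1(q)-\eta\sqrt n\,B_2(p).$$

To each $\gamma$ attach the three numbers

$$u=\ell_\eta(p,q),\qquad v=\ell_\eta(p,q)-\ell_\eta(1,1),\qquad \tau=(1-\eta)q+\eta p .$$

**Theorem 4.1.** *Let $J$ satisfy (3.1), let $\Gamma=\Gamma_0(J)$, and let $M$ be a standard Brownian sheet independent of $Z$. Then*

$$\bigl\{Z(\gamma)+N^{-1/2}M(u,v)\bigr\}_{\gamma\in\Gamma}\ \overset{d}{=}\ \{\sigma B(\tau)\}_{\gamma\in\Gamma}. \tag{4.1}$$

*Consequently, for $\lambda>0$,*

$$P\bigl(\sup_\Gamma|Z|>\lambda\sigma\bigr)\le1-K(\lambda), \tag{4.2}$$

$$P\bigl(\sup_\Gamma Z>\lambda\sigma\bigr)\le e^{-2\lambda^2}\quad\text{if } e^{-2\lambda^2}<\tfrac12. \tag{4.3}$$

The next theorem is the finite-sample inequality.

**Theorem 4.2.** *There is an absolute constant $C$ such that the following hold for all $F,G,m,n$.*

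*(i) For $0<\alpha\le1/2$ and either sign,*

$$P\Bigl\{D^\pm>\sigma\sqrt{\tfrac12\log(1/\alpha)}+C\log(N/\alpha)\Bigr\}\le\alpha .$$

*(ii) For every $\lambda>0$,*

$$P(D>\lambda\sigma)\le4mn(1+2\lambda^2)e^{-2\lambda^2}.$$

Apart from its remainder, part (i) gives Massart's two-sided bound $2e^{-2\lambda^2}$. Part (ii) shows that the same exponent holds for deviations of every size. Optimality is an asymptotic statement and needs one condition.

**Assumption 4.1.** *$N\to\infty$ and $m/N\to\pi\in(0,1)$.*

For comparison, we also consider the curve without taking its hull. When $F,G$ are continuous, describe it by $A(x)=mS_F(c)$, where $mS_F(c)+nS_G(c)=x$.

**Theorem 4.3.** *Under Assumption 4.1, the following hold for every $\lambda>0$, with infima over all estimators.*

*(i)*

$$\lim\ \sup_{F,G}P(D>\lambda\sigma)=\lim\ \inf_{\tilde V}\sup_{F,G}P\bigl(\|\tilde V-V\|_\infty>\lambda\sigma\bigr)=1-K(\lambda).$$

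*Both limits are unchanged if $F,G$ are required to be continuous with a concave ROC curve.*

*(ii) Over all continuous $F,G$,*

$$\lim\ \inf_{\tilde A}\sup_{F,G}P\bigl(\|\tilde A-A\|_\infty>\lambda\sigma\bigr)=1-K(\lambda\sqrt{1-\pi})\,K(\lambda\sqrt\pi).$$

By (i), $k_\alpha\sigma$ is asymptotically the smallest fixed half-width with uniform coverage $1-\alpha$. Since $1-K(\lambda)\sim2e^{-2\lambda^2}$ as $\lambda\to\infty$, neither constant in Massart's bound can be improved here. By (ii), Campbell's band is asymptotically minimax for unrestricted curves when $m=n$. Concavity, or passage to the hull, is therefore the source of the gain.

**Theorem 4.4.** *For all $F,G,m,n$ and $\alpha\in(0,1)$, we have $P(D\le\hat t)\ge1-\alpha$. Under Assumption 4.1, for every $\varepsilon>0$,*

$$\sup_{F,G}P\{\hat t>(k_\alpha+\varepsilon)\sigma\}\to0 .$$

These coverage statements transfer to two-way pAUCs without loss.

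**Theorem 4.5.** *For $t\ge0$, the intervals (3.3) cover $U_V(p_0,q_0)$ for all $(p_0,q_0)\in[0,1]^2$ if and only if $D\le t$. On this event, each interval has length at most $4tL/(mn)$, where $L$ is the length of*

$$\{x\in[0,N]:\ A^*(x)\ge mq_0-2t,\quad x-A^*(x)\le np_0+2t\}.$$

Under Assumption 4.1 and with $t=O(\sigma)$, the length is always $O(N^{-1/2})$. Suppose that the hull passes through $(p_0,q_0)$ with slopes bounded away from zero and infinity nearby. Then $L=O(t)$ and the length is $O(N^{-1})$. The intervals thus remain valid, and become shorter, where the normal limit of [1] degenerates.

**Remark 4.1.** *For two markers measured on the same subjects, apply Theorem 4.4 to each at level $\alpha/2$ and subtract the intervals. This covers the difference of their two-way pAUCs $U_V$ in every window, under any dependence between the markers.*

# 5 Numerical Study

Let $m=n$. Campbell's band has limiting Lévy half-width $c_\alpha/\sqrt n$, where $K(c_\alpha)^2=1-\alpha$. The band of Theorem 4.3 has half-width $k_\alpha/\sqrt{2n}$. Table 1 compares them.

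Table 1: Half-widths multiplied by $\sqrt n$, and the group size $n$ needed for half-width 0.05.

| Coverage | Campbell | Theorem 4.3 | $n$, Campbell | $n$, Theorem 4.3 | Ratio |
|---|---|---|---|---|---|
| 90% | 1.353 | 0.865 | 733 | 300 | 2.44 |
| 95% | 1.478 | 0.960 | 874 | 369 | 2.37 |
| 99% | 1.730 | 1.151 | 1198 | 530 | 2.26 |

Note: The entries evaluate the limiting formulas and are not simulation results. They require neither a pilot study nor a choice of window.

# 6 Discussion

The ROC convex hull has the same worst-case law and the same minimax property as the empirical distribution function. This determines the asymptotically sharp distribution-free critical value for studying all two-way pAUCs at once through (3.3).

Three limitations remain. First, the cutoff $k_\alpha\sigma$ is proved valid only asymptotically. We have not computed $C$, and we do not know whether the remainder in Theorem 4.2(i) can be replaced by a constant. Second, $\hat t$ is always valid, but it may approach its limit slowly. Third, optimality refers to the worst case. A very accurate marker, a single prespecified window, or two strongly correlated markers may admit shorter intervals.

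# Supplementary Material

Section S.1 contains the lemmas. Sections S.2–S.6 prove Theorems 4.1–4.5 in order.

## S.1 Key Lemmas

We use the following published results.

- **Massart [9].** $P(\|e_1\|_\infty>r)\le2e^{-2r^2/m}$.
- **Komlós–Major–Tusnády (KMT) [14].** There are absolute constants and a coupling with $P(\|e_1-\sqrt mB_1\|_\infty>C_1\log m+y)\le C_2e^{-C_3y}$ for $y>0$. The same bound holds for $\max_{k\le m}|\Sigma_k-k-W(k)|$, where $\Sigma_k$ are partial sums of unit exponentials and $W$ is a Brownian motion.
- **Anderson [15].** If $\mathbf Z$ is a centred Gaussian vector and $S$ is symmetric and convex, then $P(\mathbf Z+y\in S)\le P(\mathbf Z\in S)$.
- **Ehrhard [16].** If $\mathbf Z$ is Gaussian and $S$ is closed and convex, then $y\mapsto\Phi^{-1}\{P(\mathbf Z+y\in S)\}$ is concave where the probability is positive. Here $\Phi$ is the standard normal distribution function.
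- **Local asymptotic minimax theorem [17, Theorem 3.11.5].** Consider a differentiable parameter in a locally asymptotically normal model, and a loss with closed, convex, symmetric sublevel sets. The limiting local maximum risk of any normalized estimator is at least the expected loss under the efficient Gaussian limit.

Represent the data as $X_i=F^{-1}(1-\xi_i)$ and $Y_j=G^{-1}(1-\zeta_j)$. Then $X_i>c$ if and only if $\xi_i<S_F(c)$, and likewise for $Y_j$. Hence

$$\ell_\eta(\hat z_c)=\ell_\eta(z_c)+\mathcal E(z_c,\eta). \tag{S.1}$$

**Lemma S.1.1.** *For any $\gamma,\gamma'\in[0,1]^3$,*

$$m(1-\eta)(1-\eta')q(1-q')+n\eta\eta'p(1-p')+\frac{uv'}{N}=\sigma^2\tau(1-\tau'). \tag{S.2}$$

*Proof.* Put $a=(1-\eta)q$, $b=\eta p$, $\bar a=(1-\eta')(1-q')$ and $\bar b=\eta'(1-p')$. Then

$$u=ma-nb,\qquad v'=n\bar b-m\bar a,\qquad \tau=a+b,\qquad 1-\tau'=\bar a+\bar b.$$

Expansion gives

$$(m+n)(ma\bar a+nb\bar b)+(ma-nb)(n\bar b-m\bar a)=mn(a+b)(\bar a+\bar b).\qquad\square$$

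**Lemma S.1.2.** *Let $J$ satisfy (3.1). Then $u,v\ge0$ on $\Gamma_0(J)$. Any two of its points can be labelled $\gamma,\gamma'$ so that*

$$p\le p',\qquad q\le q',\qquad u\le u',\qquad v\ge v',\qquad \tau\le\tau'.$$

*Proof.* On $\Gamma_0(J)$ we have $u=J(\eta)$, so (3.1) gives $u,v\ge0$. The identities

$$(1-p)u+pv=m(1-\eta)(q-p),\qquad (1-q)u+qv=n\eta(q-p)$$

then give $q\ge p$.

Label the points so that $\eta>\eta'$, or so that $\eta=\eta'$ and $x\le x'$. Write $z=(p,q)$ and $z'=(p',q')$. Both lie in $\mathcal R(J)$, so $\ell_\eta(z'-z)\le0\le\ell_{\eta'}(z'-z)$. Equivalently,

$$\eta'(x'-x)\le m(q'-q)\le\eta(x'-x).$$

Thus $x'\ge x$, $q'\ge q$ and $n(p'-p)\ge(1-\eta)(x'-x)\ge0$.

Next, $\ell_\eta(z)$ is nonincreasing in $\eta$, while $\ell_\eta(z')-\ell_\eta(1,1)$ is nondecreasing in $\eta$. Therefore

$$u\le\ell_{\eta'}(z)\le J(\eta')=u',\qquad v'\le\ell_\eta(z')-\ell_\eta(1,1)\le v.$$

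Finally,

$$\tau'-\tau=(1-\eta')(q'-q)+\eta'(p'-p)+(\eta-\eta')(q-p)\ge0.\qquad\square$$

The error $D^+$ involves an empirically chosen threshold, which need not be a contact point. The next lemma removes this selection effect exactly, by passing to order statistics. With $\xi_{(0)}=\zeta_{(0)}=0$, put

$$\mathcal Q(\gamma)=\ell_\eta(p,q)-\ell_\eta\bigl(\zeta_{(\lceil np\rceil)},\xi_{(\lceil mq\rceil)}\bigr).$$

**Lemma S.1.3.** *If $t>0$ and $D^+>t$, then $\mathcal Q(\gamma)\ge t$ for some $\gamma\in\Gamma_0(V+t)$.*

*Proof.* There is a threshold $c$, with $\hat z_c=(j/n,i/m)$, such that

$$s:=\max_\eta\{\ell_\eta(\hat z_c)-V(\eta)\}-t>0.$$

Let $\eta$ attain this maximum. By (3.1),

$$s+t\le\ell_\eta(\hat z_c)\le i,\qquad s+t\le\ell_\eta(\hat z_c)-\ell_\eta(1,1)\le n-j.$$

So $z=(p,q)=((j+s)/n,(i-s)/m)$ lies in $(0,1)^2$. Moving from $\hat z_c$ to $z$ lowers every $\ell_{\eta'}$ by $s$. Hence $\gamma=(z,\eta)\in\Gamma_0(V+t)$.

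Since $\lceil mq\rceil\le i$ and $\lceil np\rceil\ge j+1$, we have $\xi_{(\lceil mq\rceil)}<S_F(c)$ and $\zeta_{(\lceil np\rceil)}\ge S_G(c)$. Consequently

$$\mathcal Q(\gamma)\ge\ell_\eta(z)-\ell_\eta(z_c)\ge\{V(\eta)+t\}-V(\eta)=t.\qquad\square$$

**Lemma S.1.4.** *There is an absolute constant $C_0$ with the following property. For $0<\delta\le1/2$, each of $\mathcal E$ and $\mathcal Q$ can separately be coupled with $Z$ so that their uniform distance on $[0,1]^3$ is at most $C_0\log(N/\delta)$, with probability at least $1-\delta$.*

*Proof.* For $\mathcal E$, apply KMT to the two samples independently.

For $\mathcal Q$ we follow [18]. Let $h=\log(N/\delta)$ and $\mu=m+1$. Each of the finitely many bounds below fails with probability at most a small multiple of $\delta$, and all implied constants are absolute. Writing $\xi_{(k)}=\Sigma_k/\Sigma_\mu$ gives

$$\mu\xi_{(k)}-k=(\Sigma_k-k)-\frac k\mu(\Sigma_\mu-\mu)-\Bigl(\xi_{(k)}-\frac k\mu\Bigr)(\Sigma_\mu-\mu).$$

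By Massart's inequality, $\max_k|\xi_{(k)}-k/\mu|=O(\min\{1,\sqrt{h/\mu}\})$. By Bernstein's inequality, $|\Sigma_\mu-\mu|=O(\sqrt{\mu h}+h)$. The last term is therefore $O(h)$.

By KMT, the first two terms equal $-\sqrt\mu B_1(k/\mu)+O(h)$ uniformly in $k$, where

$$B_1(s)=\mu^{-1/2}\{sW(\mu)-W(\mu s)\}$$

is a Brownian bridge. For $k=\lceil mq\rceil$ we have $|k-\mu q|\le1$. Gaussian tail bounds show that $\|B_1\|_\infty$, and the largest oscillation of $W$ over a unit interval in $[0,\mu]$, are $O(\sqrt h)$. Thus, uniformly in $q$,

$$m\bigl(q-\xi_{(\lceil mq\rceil)}\bigr)=\sqrt mB_1(q)+O(h).$$

Treat the second sample independently in the same way. $\square$

**Lemma S.1.5.** *Let $r>0$.*

*(a) If $\|\mathcal E\|_\infty\le r$, then $D\le\sup_{\Gamma_r(V)}|\mathcal E|$.*

*(b) Every point of $\Gamma_r(V)$ is within $(r+\sqrt{2rN})/\min(m,n)$ of $\Gamma_0(V)$ in the maximum norm.*

*Proof.* (a) Suppose that $\hat V(\eta)>V(\eta)$, and let $c$ attain $\hat V(\eta)$. By (S.1), $(z_c,\eta)\in\Gamma_r(V)$ and $\hat V(\eta)-V(\eta)\le\mathcal E(z_c,\eta)$.

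For the other sign, take $0<\varepsilon<r$ and $c$ with $\ell_\eta(z_c)\ge V(\eta)-\varepsilon$. Then $(z_c,\eta)\in\Gamma_r(V)$ and $V(\eta)-\hat V(\eta)\le\varepsilon-\mathcal E(z_c,\eta)$. Let $\varepsilon\to0$.

(b) By (3.1), and since $V(0)=m$ and $V(1)=0$,

$$my/N\le A^*(y)\le\min(m,y),\qquad 0\le y\le N.$$

Hence the point $z(y)$ defined by $mq=A^*(y)$ and $np=y-A^*(y)$ lies in the unit square. Let $I(y)$ be the interval of minimizers in (3.2). Then $(z(y),\eta')\in\Gamma_0(V)$ for every $\eta'\in I(y)$.

The interval-valued map $y\mapsto y/N-I(y)$ has a closed graph. It contains $-1$ at $y=0$ and $1$ at $y=N$. It therefore takes every value in $[-1,1]$.

Now let $(p,q,\eta)\in\Gamma_r(V)$ and $x=mq+np$. The definition gives

$$V(\eta)+\eta x-r\le mq\le A^*(x)+r.$$

In particular, $|mq-A^*(x)|\le r$. Choose $y$ and $\eta'\in I(y)$ with $y/N-\eta'=x/N-\eta$. Since $V(\eta)\ge A^*(y)-\eta y$ and $A^*(x)\le A^*(y)+\eta'(x-y)$,

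$$2r\ge V(\eta)+\eta x-A^*(x)\ge(\eta-\eta')(x-y)=(x-y)^2/N.$$

Thus $|x-y|=N|\eta-\eta'|\le\sqrt{2rN}$. Both $A^*(y)$ and $y-A^*(y)$ are 1-Lipschitz, so $(z(y),\eta')$ is within the stated distance. $\square$

## S.2 Proof of Theorem 4.1

Order two points of $\Gamma$ as in Lemma S.1.2. The first two terms of (S.2) are then $\operatorname{Cov}\{Z(\gamma),Z(\gamma')\}$. The sheet has covariance $\min(u,u')\min(v,v')=uv'$, and the bridge has covariance $\tau(1-\tau')$. So (S.2) equates the covariances of the two centred Gaussian processes in (4.1), which proves the identity.

Since $Z$ is continuous, it suffices to prove (4.2) and (4.3) on a finite subset of $\Gamma$. Let $\mathbf Z$ and $\mathbf M$ be the corresponding vectors of values of $Z$ and $N^{-1/2}M$. Conditioning on $\mathbf M$ and applying Anderson's inequality gives

$$K(\lambda)\le P(\|\mathbf Z+\mathbf M\|_\infty\le\lambda\sigma)\le P(\|\mathbf Z\|_\infty\le\lambda\sigma).$$

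This is (4.2).

For (4.3), let $f(y)=P\{\max_j(\mathbf Z_j+y_j)\le\lambda\sigma\}$. We claim that

$$f(y)+f(-y)\le2\max\{f(0),1/2\}. \tag{S.3}$$

This is clear if $f(y)f(-y)=0$ or $f(0)=1$. Otherwise, put $a=\Phi^{-1}(f(y))$, $b=\Phi^{-1}(f(-y))$ and $h=\max\{\Phi^{-1}(f(0)),0\}$. Ehrhard's inequality gives $a+b\le2h$. Among intervals of a given length, the centred one has the largest normal probability. Hence $\Phi(a)-\Phi(-b)\le2\Phi(h)-1$, which is (S.3).

The vector $\mathbf M$ is symmetric, and $P(\sup B>\lambda)=e^{-2\lambda^2}$. Therefore

$$1-e^{-2\lambda^2}\le\mathbb Ef(\mathbf M)=\tfrac12\mathbb E\{f(\mathbf M)+f(-\mathbf M)\}\le\max\{f(0),1/2\}.$$

The left side exceeds $1/2$, so it is at most $f(0)$. $\square$

## S.3 Proof of Theorem 4.2

(i) Let $\delta=\alpha/N$, and define $\lambda>0$ by $e^{-2\lambda^2}=\alpha-\delta<1/2$. Put $\rho=C_0\log(N/\delta)$ and $t=\lambda\sigma+2\rho$.

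Couple $\mathcal Q$ with $Z$ by Lemma S.1.4. If the coupling bound holds and $D^+>t$, then Lemma S.1.3 gives

$$\sup_{\Gamma_0(V+t)}Z\ge t-\rho>\lambda\sigma.$$

The function $V+t$ is nonrandom and satisfies (3.1). By (4.3), $P(D^+>t)\le(\alpha-\delta)+\delta=\alpha$.

Next couple $\mathcal E$ with $Z$. For each $\eta$, let $z$ be a limit point of a sequence $z_c$ along which $\ell_\eta(z_c)\to V(\eta)$. Then $(z,\eta)\in\Gamma_0(V)$. If the coupling bound holds, (S.1) and the continuity of $Z$ give

$$\hat V(\eta)\ge V(\eta)+Z(z,\eta)-\rho.$$

Hence $D^-\le\sup_{\Gamma_0(V)}(-Z)+\rho$. Since $-Z$ has the law of $Z$, we obtain $P(D^->t)\le\alpha$.

Finally, $\sigma^2\le N/4$ and $\log\{N/(N-1)\}\le2/N$. Thus

$$\lambda\sigma\le\sigma\sqrt{\tfrac12\log(1/\alpha)}+\tfrac12,\qquad \rho\le2C_0\log(N/\alpha),$$

which proves (i).

(ii) Let $\mathrm{kl}$ be the Bernoulli relative entropy, and put $H(z',z)=m\,\mathrm{kl}(q',q)+n\,\mathrm{kl}(p',p)$. Fix $\eta$ and let $b=\max\{0,\ell_\eta(1,1)\}$.

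Suppose first that $\ell_\eta(z),\ell_\eta(z')\ge b$. Then $u,v\ge0$ along the segment $(p_s,q_s)=z+s(z'-z)$. Identity (S.2), with its two arguments equal, gives

$$m(1-\eta)^2q_s(1-q_s)+n\eta^2p_s(1-p_s)\le\sigma^2/4.$$

By Taylor's formula and the Cauchy–Schwarz inequality, with $0/0=0$,

$$H(z',z)=\int_0^1(1-s)\left\{\frac{m(q'-q)^2}{q_s(1-q_s)}+\frac{n(p'-p)^2}{p_s(1-p_s)}\right\}ds\ \ge\ \frac{2\{\ell_\eta(z')-\ell_\eta(z)\}^2}{\sigma^2}.$$

Moving either endpoint towards the other cannot increase $H$. Hence, for arbitrary $z,z'$ in the square,

$$\bigl[\max\{\ell_\eta(z'),b\}-\max\{\ell_\eta(z),b\}\bigr]^2\le\sigma^2H(z',z)/2.$$

By (3.1), truncation at $b$ changes neither $V(\eta)$ nor $\hat V(\eta)$. Taking $z'=\hat z_c$ and $z=z_c$ therefore gives

$$2D^2/\sigma^2\le T_1+T_2,\qquad T_1=\sup_q m\,\mathrm{kl}\bigl(\#\{i:\xi_i<q\}/m,\ q\bigr).$$

Here $T_2$ is the same Berk–Jones statistic [19] for the second sample.

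Fix $y>0$. For $1\le k\le m$, let $q_k<k/m$ solve $m\,\mathrm{kl}(k/m,q_k)=y$. An upward deviation that makes $T_1>y$ forces $\xi_{(k)}<q_k$ for some $k$. Each such event has probability at most $e^{-y}$ by Chernoff's bound. Downward deviations are symmetric, so $P(T_1>y)\le2me^{-y}$.

Thus $T_1-\log(2m)$ and $T_2-\log(2n)$ are independent and stochastically smaller than unit exponentials. Consequently

$$P(T_1+T_2>y)\le4mn(1+y)e^{-y}.$$

Take $y=2\lambda^2$. $\square$

## S.4 Proof of Theorem 4.3

*Upper bound in (i).* Let $r=o(N)$. The distance in Lemma S.1.5(b) tends to zero, and its bound does not depend on $F,G$. Lemma S.1.4 and the uniform continuity of $B_1,B_2$ give

$$\sup_{\Gamma_r(V)}|\mathcal E|\le\sup_{\Gamma_0(V)}|Z|+o_P(\sigma),$$

with a remainder that does not depend on $F,G$. By (4.2) and the continuity of $K$,

$$\limsup\ \sup_{F,G}P\Bigl(\sup_{\Gamma_r(V)}|\mathcal E|>\lambda\sigma\Bigr)\le1-K(\lambda). \tag{S.4}$$

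Take $r=\sqrt{N\log N}$. Massart's inequality gives $P(\|\mathcal E\|_\infty>r)\to0$. Lemma S.1.5(a) then yields $\limsup\sup_{F,G}P(D>\lambda\sigma)\le1-K(\lambda)$.

*Lower bound in (i).* As in [8], we use multinomial submodels. Fix $k\ge2$ and $0<\varepsilon<1$. Let $F,G$ have constant densities on each of $k$ adjacent unit intervals. Parametrize them by the interior vertices $(p_j,q_j)$, $1\le j<k$, of the ROC polygon. Take as base point

$$p_j^0=j/k,\qquad q_j^0=p_j^0+\varepsilon p_j^0(1-p_j^0).$$

All cell probabilities are positive. The model is therefore locally asymptotically normal, and the sample proportions are efficient.

At the base point, the slopes of the polygon are strictly decreasing. The number $s_j=1+\varepsilon(1-2j/k)$ lies strictly between the two slopes at vertex $j$. Put $\eta_j=ms_j/(ms_j+n)$. Throughout a fixed neighbourhood of the base point, the polygon is concave and

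$$V(\eta_j)=\ell_{\eta_j}(p_j,q_j)=(1-\eta_j)m\,(q_j-s_jp_j).$$

The known factors $(1-\eta_j)m/N$ have positive limits. So an estimator of $V$ supplies an estimator of the linear parameters $q_j-s_jp_j$.

Apply the local asymptotic minimax theorem with the loss $1\{\|\cdot\|_\infty>\lambda'\}$, and let $\lambda'\downarrow\lambda$. This gives

$$\liminf\ \inf_{\tilde V}\sup_{F,G}P(\|\tilde V-V\|_\infty>\lambda\sigma)\ge P(\|\mathbf Z^{\varepsilon}\|_\infty>\lambda),$$

where $\mathbf Z^\varepsilon$ is the limit in law of $\{Z(p_j^0,q_j^0,\eta_j)/\sigma\}_{j<k}$.

As $\varepsilon\to0$, the limit of $\eta_j$ tends to $\pi$. Hence $\mathbf Z^\varepsilon$ converges in law to

$$\bigl\{\sqrt{1-\pi}\,B_1(j/k)-\sqrt\pi\,B_2(j/k)\bigr\}_{j<k}\ \overset d=\ \{B(j/k)\}_{j<k}.$$

Letting $k\to\infty$ gives the lower bound $1-K(\lambda)$. Since $\hat V$ is one of the competing estimators, both limits in (i) follow. The submodels consist of continuous distributions with concave ROC curves, which proves the last assertion of (i).

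*Upper bound in (ii).* For integer $x$, let $\hat A(x)$ count the diseased subjects among the $x$ highest scores, and interpolate linearly. A threshold with operating point $(p,q)$ makes

$$\hat x=x+e_1(q)+e_2(p)$$

positive calls, where $x=mq+np$. Every integer in $[0,N]$ arises as some $\hat x$.

The difference quotients of $A$ lie in $[0,1]$. Hence, for some $\kappa\in[0,1]$,

$$\hat A(\hat x)-A(\hat x)=(1-\kappa)e_1(q)-\kappa e_2(p).$$

It follows that $\|\hat A-A\|_\infty\le\max(\|e_1\|_\infty,\|e_2\|_\infty)+1$. Kolmogorov's limit theorem and the independence of the samples give the stated bound.

*Lower bound in (ii).* Take $2k$ adjacent unit intervals that alternately carry only diseased and only non-diseased subjects, with constant densities. Start from the top with a diseased interval. Let $q_j$ and $p_j$ be the cumulative probabilities of the first $j$ intervals of each kind, with base values $j/k$.

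Then $A(x)=mq_j$ across the $j$th non-diseased interval, and $A(x)=x-np_j$ across the next diseased interval. Evaluate $A$ at the midpoints of these ranges under the base values. Near the base point, these evaluations recover all $mq_j$ and $np_j$ with $j<k$.

The local asymptotic minimax theorem now gives the lower bound

$$1-P\Bigl\{\max_j|B(j/k)|\le\lambda\sqrt{1-\pi}\Bigr\}\,P\Bigl\{\max_j|B(j/k)|\le\lambda\sqrt\pi\Bigr\}.$$

Let $k\to\infty$. $\square$

## S.5 Proof of Theorem 4.4

Let $\mathcal E$ be built from the uniforms that generate the data. Let $\beta,r$ be as in Section 3.2, and put $\Omega=\{\|\mathcal E\|_\infty\le r\}$. Massart's inequality gives $P(\Omega)\ge1-\beta$.

On $\Omega$ we have $D\le r$, and therefore

$$\Gamma_r(V)\subset\Gamma_{2r}(\hat V)\subset\Gamma_{3r}(V).$$

Let $t_1$ and $t_3$ be the nonrandom $(1-\alpha+\beta)$-quantiles of $\sup|\mathcal E|$ over the first and third sets. Then $t_1\le\hat t\le t_3$ on $\Omega$. By Lemma S.1.5(a),

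$$P(D>\hat t)\le\beta+P\Bigl(\sup_{\Gamma_r(V)}|\mathcal E|>t_1\Bigr)\le\alpha.$$

Under Assumption 4.1, $3r=o(N)$ and $\beta\to0$. Also $1-K(k_\alpha+\varepsilon)<\alpha$. So (S.4) gives $t_3\le(k_\alpha+\varepsilon)\sigma$ for all large $N$, uniformly in $F,G$. For such $N$,

$$P\{\hat t>(k_\alpha+\varepsilon)\sigma\}\le\beta\to0.\qquad\square$$

## S.6 Proof of Theorem 4.5

If $D\le t$, then $\mathcal R(\hat V-t)\subset\mathcal R(V)\subset\mathcal R(\hat V+t)$, so all the intervals cover.

Conversely, suppose that $D>t$. There are two cases.

- If $V(\eta)>\hat V(\eta)+t$, choose $z=z_c$ with $\ell_\eta(z)>\hat V(\eta)+t$. Put $J=V$ and $J'=\hat V+t$.
- If $\hat V(\eta)>V(\eta)+t$, let $\hat z_c=(j/n,i/m)$ attain $\hat V(\eta)$. As in Lemma S.1.3, $t<\min(i,n-j)$. Put $z=\hat z_c+(t/n,-t/m)$, $J=\hat V-t$ and $J'=V$.

In both cases $z=(p,q)\in\mathcal R(J)$ and

$$\ell_\eta(z)>J'(\eta)\ge\max\{0,\ell_\eta(1,1)\}.$$

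This forces $q>0$ and $p<1$. For small $\varepsilon>0$, the window with corner $(p+\varepsilon,q-\varepsilon)$ is disjoint from $\mathcal R(J')$. It contains the square $[p,p+\varepsilon]\times[q-\varepsilon,q]$, which lies in $\mathcal R(J)$. Thus $U_J>0=U_{J'}$ for this window, and its interval fails to cover.

Finally, suppose that $D\le t$. Every point of $\mathcal R(\hat V+t)\setminus\mathcal R(\hat V-t)$ satisfies $|mq-A^*(x)|\le2t$. If it also lies in the window, then $x$ belongs to the set that defines $L$. The map $(p,q)\mapsto(x,mq)$ has Jacobian $mn$, so these points occupy an area of at most $4tL/(mn)$. $\square$
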